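\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[margin=1in]{geometry}

\newcommand{\bbN}{\mathbb{N}}
\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\la}{\lambda}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\epsilon}
\newcommand{\tb}{\bar t}
\newcommand{\eb}{\bar e}
\newcommand{\maj}{\operatorname{maj}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Antichains in the dominance order}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find an asymptotic formula for the width of the lattice of partitions of $n$ under dominance. A largest antichain has $(\kappa+o(1))\,p(n)\,n^{-5/4}$ elements, where $p(n)$ is the partition function and $\kappa=1.1977\ldots$ is given by an explicit integral. The best bounds known to us differed by a factor of order $n^{3/2}$. We also determine, uniformly in $k$, the asymptotic size of a largest union of $k$ antichains. Following Sagan and Savage, we use Foata's bijection to replace partitions by words in $\{1,2\}^*$. Descent classes of words are products of chains, and changing a one to a two within a class moves a partition up in dominance. Refining these moves by chip-firing gives a weighted family of chains which covers almost all partitions almost evenly. Matching antichains come from a weighted sum of successive ranks. We end with a consequence for unions of chains and some questions.
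\end{abstract}

\section{Introduction}

We start with the definitions needed to state our problem. Write $\bbN$ for the nonnegative integers, $P_n$ for the set of partitions $\la=(\la_1,\la_2,\ldots)$ of $n$, and $p(n)=|P_n|$. Partitions are padded with zeros when convenient. The conjugate of $\la$ is denoted $\la'$, and the side of its Durfee square is $d(\la)$. For $\la,\mu\in P_n$, the \emph{dominance order} is defined by
$$
\la\preceq\mu \quad\text{if}\quad \la_1+\cdots+\la_k\le\mu_1+\cdots+\mu_k\ \text{ for all } k\ge1.
$$
Brylawski~\cite{bry} showed that this makes $P_n$ a lattice whose order is reversed by conjugation. An \emph{antichain} is a set of pairwise incomparable elements. Let $a_k(n)$ be the largest size of a union of $k$ antichains in $P_n$, so that $a(n)=a_1(n)$ is the \emph{width} of the lattice.

Greene and Kleitman~\cite{gk:lc} determined the longest chains in $P_n$, which have about $(2n)^{3/2}/3$ elements. Early~\cite{ear} found the largest union of two chains and took up the problem of estimating $a(n)$. The lattice is not graded for $n\ge7$, so there is no middle rank to serve as a candidate. The bounds recorded in~\cite{ear} amount to
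$$
c\,p(n)\,n^{-3/2}\le a(n)\le p(n)
$$
for a constant $c>0$, and we know of no better ones in the literature. We will show that neither has the correct order. Put
$$
L=\log2,\qquad I=\int_0^L\frac{(Lw-w^2/2)^2}{\cosh w-1}\,dw=0.38501\ldots,\qquad
\si=\sqrt I\left(\frac{6n}{\pi^2}\right)^{5/4}.
$$

\begin{thm}\label{width}
As $n\to\infty$,
$$
a(n)\sim\frac{p(n)}{\si\sqrt{2\pi}}=\kappa\,\frac{p(n)}{n^{5/4}},
\qquad\text{where}\qquad
\kappa=\frac{(\pi^2/6)^{5/4}}{\sqrt{2\pi I}}=1.1977\ldots.
$$
\end{thm}

This is the case $k=1$ of the following result, in which $\Phi$ is the standard normal distribution function.

\begin{thm}\label{families}
As $n\to\infty$ we have, uniformly for $k\ge1$,
$$
a_k(n)\sim\left(2\Phi\Big(\frac{k}{2\si}\Big)-1\right)p(n).
$$
\end{thm}

Our approach comes from a paper of Sagan and Savage~\cite{ss}. They showed that Foata's bijection~\cite{foa}, applied to words in $\{1,2\}^*$, turns the major index and the descent number into the size and the Durfee side of a partition. This allowed them to recognize a complicated map on partitions as the simple operation of changing one letter of a word, as in the Greene--Kleitman decomposition of a Boolean algebra~\cite{gk:sv}. Corteel, Elizalde, and Savage~\cite{ces} carried the method further to count partitions with constrained ranks. We also change one letter, but at a place where the descent set is preserved. On partitions this is a step up in dominance, and we refine it into a chain which is almost as long as possible.

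Section~\ref{words} describes the passage from partitions to words. In Section~\ref{ranks} we prove a normal law for a sum of successive ranks and deduce the lower bounds. The chains are built in Section~\ref{chains}, and they are used in Section~\ref{upper} to prove the upper bounds. The last section contains a corollary, comments, and open questions.

\section{Foata's bijection and descent classes}\label{words}

A \emph{descent} of a word $v\in\{1,2\}^*$ is a position holding a two which is immediately followed by a one. The \emph{major index}, $\maj v$, is the sum of the descents. A word which ends in $21$ and has $d$ descents can be written in exactly one way as
\begin{equation}\label{v}
v=1^{y_d}2^{x_d}\,21\ \ 1^{y_{d-1}}2^{x_{d-1}}\,21\ \cdots\ 1^{y_1}2^{x_1}\,21
\end{equation}
with $x=(x_1,\ldots,x_d)$ and $y=(y_1,\ldots,y_d)$ in $\bbN^d$.

The \emph{boundary word} of a partition lists the steps along the southeast edge of its Ferrers diagram, with $1$ for north and $2$ for east. All that we need about Foata's bijection $\phi$ is contained in the next statement. It combines Proposition~2.2, Corollary~2.4, and Theorem~5.3 of~\cite{ss}.

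\begin{prop}[\cite{ss}]
The map $\phi$ is a bijection from the words ending in $21$ to the boundary words of nonempty partitions. The word~\eqref{v} corresponds to the partition $\la$ with $d(\la)=d$ and
\begin{equation}\label{rows}
\la_i=d+x_i+\cdots+x_d,\qquad \la'_i=d+y_i+\cdots+y_d\qquad(1\le i\le d).
\end{equation}
Furthermore,
\begin{equation}\label{size}
|\la|=\maj v=d^2+\sum_{j=1}^d j(x_j+y_j).
\end{equation}
\end{prop}

Thus $x_j$ counts the columns of length $j$ to the right of the Durfee square, and $y_j$ counts the rows of length $j$ below it. From now on we identify $\la$ with the point $(x,y)\in\bbN^{2d}$, and we call~\eqref{size} the \emph{size} of the point. The unit vectors for the coordinates $x_j$ and $y_j$ will be $e_j$ and $\eb_j$, respectively, with $e_0=\eb_0=0$.

Two words have the same descent set precisely when they share $d$ and all the sums
$$
m_j=x_j+y_j.
$$
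So a \emph{descent class} consists of partitions of a single integer, and it is a product of chains with $m_1+1,\ldots,m_d+1$ elements. Changing the last letter of $1^{y_j}$ to a two replaces $(x,y)$ by $(x,y)+e_j-\eb_j$ and stays within the class. For example, the words
$$
221\ 121\ 112221\qquad\text{and}\qquad 221\ 221\ 112221
$$
both have descents $2,5,11$. They correspond to $(6,4,4,2,1,1)$ and $(7,5,4,1,1)$, and the second partition dominates the first.

To compare points in general, define for $x\in\bbZ^d$ and $0\le k\le d$
$$
T_k(x)=\sum_{j=1}^d\min(j,k)\,x_j.
$$

\begin{lem}\label{order}
Let $\la=(x,y)$ and $\mu=(\tilde x,\tilde y)$ be points of $\bbN^{2d}$ of size $n$. If $T_k(x)\le T_k(\tilde x)$ and $T_k(y)\ge T_k(\tilde y)$ for all $k\le d$, then $\la\preceq\mu$.
\end{lem}

\begin{proof}
For $k\le d$, equation~\eqref{rows} gives $\la_1+\cdots+\la_k=kd+T_k(x)$. For $k>d$, only the first $d$ columns reach below row $k$, so
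$$
n-(\la_1+\cdots+\la_k)=\sum_{l=1}^d\max(\la'_l-k,0)=\max_{0\le l\le d}\big(T_l(y)+l(d-k)\big).
$$
The same formulas hold for $\mu$, and the lemma follows.
\end{proof}

\section{Sums of successive ranks}\label{ranks}

The differences $\la_i-\la_i'$ for $i\le d(\la)$ are the \emph{successive ranks} of $\la$. For a positive integer $D$, let
\begin{equation}\label{sD}
s_D(\la)=\sum_{k=1}^D\sum_{i=1}^k(\la_i-\la'_i),
\end{equation}
and write $s(\la)=s_{d(\la)}(\la)$. By~\eqref{rows},
\begin{equation}\label{s}
s(\la)=\sum_{j=1}^dc_j(x_j-y_j),\qquad\text{where}\qquad c_j=jd-\binom j2.
\end{equation}
Note that $c_j$ depends on $d$, and that $jd/2\le c_j\le jd$.

\subsection{Random words}

Set
$$
\ep=\frac{\pi}{\sqrt{6n}},\qquad q=e^{-\ep},\qquad d_0=\lfloor L/\ep\rfloor,
$$
so that $\si^2=I\ep^{-5}$. Give each word with $d$ descents a probability proportional to $q^{\maj v}$, and call the resulting measure on $\bbN^{2d}$ by the name $\bbP_d$. Its expectation will be written $\bbE_d$. By~\eqref{size}, the coordinates are independent and geometric, with
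$$
\bbP_d(x_j\ge m)=\bbP_d(y_j\ge m)=q^{jm}\qquad(m\in\bbN).
$$
Comparing uniform partitions with a product measure is a technique due to Fristedt~\cite{fri}, and a crude form of it will suffice.

Say that a subset of $P_n$, given for every $n$, is \emph{negligible} if it has $O(n^{-K}p(n))$ elements for each fixed $K$. Say that $d$ is \emph{central} if $|d-d_0|\le n^{1/3}$. Much finer information about $d(\la)$ than part~(ii) below can be found in~\cite{ccs}.

\begin{lem}\label{transfer}
We have the following.
\begin{enumerate}
\item[{\rm(i)}] Suppose that sets $E_d\subseteq\bbN^{2d}$ satisfy $\bbP_d(E_d)\le\exp(-n^c)$ for all $d$, where $c>0$ is fixed and $n$ is large. Then the partitions of $n$ lying in $\bigcup_dE_d$ form a negligible set.
\item[{\rm(ii)}] The $\la\in P_n$ for which $d(\la)$ is not central form a negligible set.
\end{enumerate}
\end{lem}

\begin{proof}
Let $Z_d=q^{d^2}\prod_{j\le d}(1-q^j)^{-2}$. Every point of size $n$ has $\bbP_d$-probability $q^n/Z_d$. So $E_d$ contains at most $q^{-n}Z_d\,\bbP_d(E_d)$ such points. Also,
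$$
\log\sum_dZ_d=\log\prod_{j\ge1}\frac1{1-q^j}=\sum_{m\ge1}\frac{1}{m(e^{m\ep}-1)}\le\frac{\pi^2}{6\ep}.
$$
The Hardy--Ramanujan formula $p(n)\sim e^{\pi\sqrt{2n/3}}/(4\sqrt3\,n)$ now gives $q^{-n}\sum_dZ_d=O(np(n))$. This proves (i).

For (ii), we have $Z_d/Z_{d-1}=e^\ep(e^{d\ep}-1)^{-2}$. The function $\log(e^w-1)$ vanishes at $L$ and has derivative at least $1$. Multiplying ratios, we get $Z_d\le Z_{d_0}e^{-\ep m(m-2)}$, where $m=|d-d_0|$. For $m>n^{1/3}$ the exponent is at most $-n^{1/6}$ once $n$ is large. Since only $d\le\sqrt n$ can occur, (ii) follows from the same count.
\end{proof}

We will use McDiarmid's inequality~\cite{mcd} twice. It states that if $F$ is a function of independent random variables, and changing the $i$th variable changes $F$ by at most $b_i$, then
\begin{equation}\label{mcd}
\bbP(|F-\bbE F|\ge h)\le2\exp\Big(-2h^2\Big/\sum_ib_i^2\Big).
\end{equation}

\subsection{A normal law}

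Under $\bbP_d$, the difference $x_j-y_j$ has variance $2q^j/(1-q^j)^2=1/(\cosh j\ep-1)$. If $d$ is central then $c_j=\ep^{-2}(j\ep)(L-j\ep/2+o(1))$. Recognizing a Riemann sum, we obtain
\begin{equation}\label{riemann}
\sum_{j=1}^dc_j^2\,\frac{2q^j}{(1-q^j)^2}\sim\si^2
\end{equation}
uniformly for central $d$.

\begin{prop}\label{clt}
Let $\la$ be uniform in $P_n$, and put $D=d_0+\lfloor n^{1/3}\rfloor$. Then $s(\la)/\si$ and $s_D(\la)/\si$ both converge in distribution to a standard normal variable. Moreover, $\bbE\,s(\la)^2\sim\si^2$.
\end{prop}

\begin{proof}
Condition on the descent class of $\la$. The differences $x_j-y_j$ are then independent, and the $j$th is uniform on $\{-m_j,-m_j+2,\ldots,m_j\}$. So $s$ has conditional mean zero and conditional variance
$$
V=\sum_jV_j,\qquad V_j=c_j^2\,m_j(m_j+2)/3\le(c_jm_j)^2.
$$
The conditional distributions under $\bbP_d$ are the same. Hence $\bbE_dV$ is the sum in~\eqref{riemann}.

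Let $d$ be central and $R=n^{1/20}$. We have
$$
\bbP_d(j\ep m_j>w)\le2e^{-w/2}\qquad\text{and}\qquad c_jm_j\le(d/\ep)\,j\ep m_j,
$$
where $d/\ep=O(n)$. Let $V_j^*$ equal $V_j$ if $j\ep m_j\le2R$, and $0$ otherwise. Then $V_j^*=O(n^2R^2)$ and $\bbE_d(V_j-V_j^*)=O(n^2R^2e^{-R})$. By~\eqref{mcd}, the probability that $\sum_jV_j^*$ differs from its mean by more than $n^{-1/20}\si^2$ is at most $2\exp(-cn^{1/5})$ for some $c>0$. The probability that some $j\ep m_j$ exceeds $2R$ is at most $2de^{-R}$.

These events depend only on the descent class. So Lemma~\ref{transfer} shows that, outside a negligible union of classes,
$$
d\text{ is central},\qquad V=(1+o(1))\si^2,\qquad \max_jc_jm_j=O(n^{21/20})=o(\si),
$$
all uniformly. Lindeberg's theorem, applied in each remaining class, gives the limit law for $s/\si$. Since $|s|\le n^2$ on all of $P_n$, we also get $\bbE\,s^2\sim\si^2$.

In the same classes $0\le D-d\le2n^{1/3}$, and
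$$
s_D-s=(D-d)\sum_{j=1}^dj(x_j-y_j)+\sum_{d<i\le D}(D+1-i)(\la_i-\la_i').
$$
Because $j\le2c_j/d$, the first term has conditional second moment at most $4(D-d)^2V/d^2=o(\si^2)$. Because $\la_i,\la_i'\le d$ for $i>d$, the second term is $O(n^{7/6})=o(\si)$. Thus $(s_D-s)/\si\to0$ in probability.
\end{proof}

\subsection{Large antichains}

The reason for introducing $s_D$ is that, unlike $s$, it is visibly monotone.

\begin{lem}\label{strict}
If $\la\prec\mu$ and $d(\la),d(\mu)\le D$, then $s_D(\la)<s_D(\mu)$.
\end{lem}

\begin{proof}
In passing from $\la$ to $\mu$, the partial sums of the rows weakly increase and those of the columns weakly decrease. So $s_D(\la)\le s_D(\mu)$ by~\eqref{sD}. Equality would force the first $D$ rows and the first $D$ columns to agree. These contain every box of both diagrams, and so we would have $\la=\mu$.
\end{proof}

\begin{thm}\label{lower}
Uniformly for $k\ge1$, we have $a_k(n)\ge(1-o(1))\big(2\Phi(k/2\si)-1\big)p(n)$.
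\end{thm}

\begin{proof}
Passing to subsequences, we may assume that $k/2\si\to\zeta\in[0,\infty]$. Take $D$ as in Proposition~\ref{clt}. For every integer $m$, the set
$$
A_m=\{\la\in P_n\ :\ d(\la)\le D\text{ and }s_D(\la)=m\}
$$
is an antichain by Lemma~\ref{strict}. The $A_m$ cover $P_n$ up to a negligible set. If $\zeta>0$, use $k$ consecutive values of $m$ centered at $0$ and apply Proposition~\ref{clt}.

If $\zeta=0$, fix $\delta>0$ and use the $k$ largest of the $A_m$ with $|m|\le\delta\si$. Their union has at least
$$
k\,\frac{2\Phi(\delta)-1-o(1)}{2\delta\si+1}\,p(n)
$$
elements. Now let $\delta\to0$, noting that $2\Phi(k/2\si)-1\sim k/(\si\sqrt{2\pi})$ in this case.
\end{proof}

\section{Long chains}\label{chains}

Changing a letter takes $b+\eb_j$ to $b+e_j$ for some $b\in\bbN^{2d}$, and this raises $s$ by $2c_j$. We wish to insert nearly $2c_j$ partitions between these two. To do so, boxes must travel one row at a time on one side of the diagonal and one column at a time on the other. Steps of these two kinds also make up the longest chains of Greene and Kleitman~\cite{gk:lc}.

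A single box cannot travel in this way, because it has to jump over equal rows. However, the mean of $x_j$ is greater than $1$ when $j<L/\ep$, which is almost exactly the range of the Durfee square. We will see that this leaves enough room if many boxes travel together.

\subsection{Moving boxes through a window}

Given positive integers $\ell$ and $H$, a \emph{profile} is a function $u:\bbZ\to\{0,1,\ldots,H\}$ such that $u(k)=0$ for $k\le0$ and $u(k)=H$ for $k\ge\ell$. Profiles are ordered pointwise. Let
$$
\partial u(k)=2u(k)-u(k-1)-u(k+1).
$$
This vanishes outside $[0,\ell]$, and we regard it as a vector of length $\ell+1$. If $i\ge1$ and $i+\ell\le d$, then a telescoping sum shows that
\begin{equation}\label{shift}
\text{adding $\partial u$ to $(x_i,\ldots,x_{i+\ell})$ adds $u(k-i)$ to $T_k(x)$, for $0\le k\le d$.}
\end{equation}
In particular, the size goes up by $H$. We say that $u$ is \emph{admissible} for $g=(g_0,\ldots,g_\ell)\in\bbN^{\ell+1}$ if $g+\partial u$ has no negative entry.

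The next proof uses chip-firing on a line. Its connection with the dominance order is well known; see Goles and Kiwi~\cite{gol}.

\begin{lem}\label{window}
Let $0<\eta<1$ and $\gamma>1$. There are $\ell$ and $H$, and for every $g\in\bbN^{\ell+1}$ a possibly empty chain $\cC(g)$ of profiles admissible for $g$, with the following property. If $g_0,\ldots,g_\ell$ are independent geometric variables with means at least $\gamma$, then
$$
\bbE\,|\cC(g)|\ge(1-\eta)H\ell.
$$
\end{lem}

\begin{proof}
Fix $\tau$ with $0<\tau<\gamma-1$. For a large integer $\beta$, put $\ell=\beta^4$ and $H=\beta^6$. Call $g$ \emph{good} if
\begin{equation}\label{good}
\sum_{k\in J}g_k\ge(1+\tau)|J|-\beta
\end{equation}
for every interval of integers $J\subseteq[0,\ell]$.

There is an $h>0$ such that $\bbE\,e^{h(1+\tau-G)}\le1$ when $G$ is geometric with mean $\gamma$. The same then holds for any larger mean. By Markov's inequality, each $J$ violates~\eqref{good} with probability at most $e^{-h\beta}$. So $g$ is good with probability at least $1-(\ell+1)^2e^{-h\beta}$, which tends to $1$ as $\beta\to\infty$. We let $\cC(g)$ be empty when $g$ is not good.

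Now suppose that $g$ is good, and set $g_r=0$ for $r\notin[0,\ell]$. The function
$$
U(k)=\sum_{r<k}(k-r)g_r
$$
is nondecreasing and convex, vanishes for $k\le0$, and satisfies $\partial U=-g$. By~\eqref{good} we have $U(k)\ge k^2/2-\beta k$ for $0\le k\le\ell$. Hence $u_0=\min(U,H)$ is a profile which equals $H$ for $k\ge2\beta^3$. Since $u_0-U=\min(0,H-U)$ is concave, we have $\partial u_0+g\ge0$. So $u_0$ is admissible.

Starting from $u=u_0$, repeat the following move for as long as possible. Find the least $k$ with
$$
0<k<\ell,\qquad u(k)>0,\qquad g_k+\partial u(k)\ge2,
$$
and lower $u(k)$ by one. This takes $2$ from the $k$th entry of $g+\partial u$ and adds $1$ to each neighboring entry, so $u$ stays admissible. Let $\cC(g)$ consist of all the profiles which occur.

Let $u$ be the last of these profiles, and write $\delta(k)=u(k)-u(k-1)$. As no move is available,
\begin{equation}\label{stuck}
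\delta(r+1)-\delta(r)\ge g_r-1\qquad\text{whenever $0<r<\ell$ and $u(r)>0$.}
\end{equation}
Suppose that $u(k)>\beta\ell$ for some $k<\ell$. Then $\delta(k_1)>\beta$ for some $k_1$ with $0<k_1\le k$, and of course $u(k_1)>0$. We claim that $u(r)>0$ and $\delta(r)>\tau(r-k_1)$ for $k_1\le r\le\ell$. Indeed, if this holds for $k_1,\ldots,r-1$, then summing~\eqref{stuck} and using~\eqref{good} gives
$$
\delta(r)\ge\delta(k_1)+\tau(r-k_1)-\beta>\tau(r-k_1),
$$
and therefore $u(r)>u(r-1)>0$. It follows from the claim that
$$
H\ge u(\ell)-u(k)\ge\tau(\ell-k)^2/2.
$$

We conclude that $u(k)\le\beta\ell=H/\beta$ for all $k<\ell-\beta^3\sqrt{2/\tau}$. Each such $k$ with $k\ge2\beta^3$ has been lowered at least $(1-1/\beta)H$ times. Thus $|\cC(g)|\ge(1-O(1/\beta))H\ell$, with an implied constant depending only on $\tau$. Taking $\beta$ large finishes the proof.
\end{proof}

\subsection{Refining a change of letter}

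Fix $\eta$ with $0<\eta<1/12$. Apply Lemma~\ref{window} with $\gamma=1/(2^{1-\eta}-1)$, and put $d^*=\lfloor(1-\eta)d_0\rfloor$. For $k\le d^*$, the coordinates $x_k$ and $y_k$ have mean $1/(e^{k\ep}-1)\ge\gamma$. We take $n$ so large that $0\le d-d^*\le2\eta d$ for every central $d$. In the rest of this section, implied constants may depend on $\eta$.

Let $d$ be central. A \emph{site} $\xi$ consists of integers $j,t,i$, together with a choice of one of the letters $x$ and $y$, subject to these conditions.
\begin{enumerate}
\item[{\rm(i)}] We have $\eta d\le j\le d$.
\item[{\rm(ii)}] The integer $t$ is a positive multiple of $H$, and $\tb=j-t-H$ is positive.
\item[{\rm(iii)}] The integer $i$ is a multiple of $\ell$, with $i+\ell\le d^*$ and $j\notin[i,i+\ell]$.
\item[{\rm(iv)}] For an $x$-site we have $i\ge t+H$, and for a $y$-site we have $i\ge\tb+H$.
\end{enumerate}
The \emph{window} of $\xi$ is the list of coordinates $x_i,\ldots,x_{i+\ell}$ or $y_i,\ldots,y_{i+\ell}$, according to the letter chosen. Observe that $x_j$, $y_j$, $x_t$, $y_{\tb}$ are four different coordinates and that none of them is in the window. Write $z|_\xi$ for the restriction of $z\in\bbN^{2d}$ to the window. Write $\partial_\xi u$ for the vector which equals $\partial u$ in the window and zero elsewhere.

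Given $1\le j\le d$ and $b\in\bbN^{2d}$ of size $n-j$, let $\Gamma(j,b)$ be the set of all points
\begin{equation}\label{points}
b+e_t+\eb_{\tb}+\partial_\xi u,
\end{equation}
where $\xi$ runs over the sites with the given $j$, and $u\in\cC(b|_\xi)$. If $d$ is not central or $j<\eta d$, then $\Gamma(j,b)$ is taken to be empty.

\begin{lem}\label{chain}
We have $b+\eb_j\prec b+e_j$. The points~\eqref{points} are distinct partitions of $n$, and they form a chain lying strictly between these two.
\end{lem}

\begin{proof}
The points are in $\bbN^{2d}$ by admissibility. They have size $n$ by~\eqref{shift}, since $t+\tb+H=j$. For $0\le t\le j$, let $z_t=b+e_t+\eb_{j-t}$. Lemma~\ref{order} gives
$$
b+\eb_j=z_0\prec z_1\prec\cdots\prec z_j=b+e_j.
$$
So it is enough to show that the points with a given $t$ are distinct and form a chain strictly between $z_t$ and $z_{t+H}$.

The following table shows by how much $T_k(x)$ and $T_k(y)$ exceed their values at $b+e_t+\eb_{\tb}$.
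$$
\begin{array}{l|cc}
 & T_k(x) & T_k(y)\\ \hline
z_t & 0 & \min(\tb+H,k)-\min(\tb,k)\\
\text{point from a $y$-site} & 0 & u(k-i)\\
\text{point from an $x$-site} & u(k-i) & 0\\
z_{t+H} & \min(t+H,k)-\min(t,k) & 0
\end{array}
$$
All entries lie between $0$ and $H$. The function $u(k-i)$ is $0$ for $k\le i$ and is $H$ for $k\ge i+\ell$. So it lies above, and differs from, the function of any profile in a window with larger $i$. By condition~(iv), it lies below, and differs from, the other nonzero entry in its column.

Now Lemma~\ref{order} arranges the points in a strictly increasing sequence. First comes $z_t$. Next come the points from $y$-sites, by increasing $i$ and then by decreasing $u$. These are followed by the points from $x$-sites, by decreasing $i$ and then by increasing $u$. The last point is $z_{t+H}$.
\end{proof}

\subsection{The chains through a partition}

Give the pair $(j,b)$ the weight
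$$
W(j,b)=c_j\,(x_j(b)+1)(y_j(b)+1),
$$
where $x_j(b)$ and $y_j(b)$ are coordinates of $b$. Apart from the factor $c_j$, these are the edge weights for the usual action of $\mathfrak{sl}_2$ on a chain, as in Proctor's work~\cite{pro}. For $\la\in P_n$, let
$$
\theta(\la)=\sum_{(j,b)\,:\ \la\in\Gamma(j,b)}W(j,b).
$$

\begin{prop}\label{even}
Outside a negligible subset of $P_n$, we have $\theta(\la)\ge(1-12\eta)\si^2$.
\end{prop}

\begin{proof}
By Lemma~\ref{transfer}(ii), we may assume that $d$ is central. For $f\in\bbN^{\ell+1}$, let $\psi(f)$ be the number of profiles $u$ such that $f-\partial u\in\bbN^{\ell+1}$ and $u\in\cC(f-\partial u)$. This is at most the total number of profiles, so $\psi\le(H+1)^\ell$. Solving~\eqref{points} for $b$, we see that for $z=(x,y)$ of size $n$,
\begin{equation}\label{theta}
\theta(z)=\sum_\xi c_j\,(x_j+1)(y_j+1)\,\chi(x_t\ge1)\,\chi(y_{\tb}\ge1)\,\psi(z|_\xi).
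\end{equation}
Here the sum is over all sites, and $\chi$ denotes an indicator.

Choose a constant $M=M(\eta)$ such that $q^{jM}\le\eta$ for $j\ge\eta d$. Let $\theta^*(z)$ be the right side of~\eqref{theta} with $x_j+1$ and $y_j+1$ replaced by their minima with $M$. Then $\theta^*$ is defined on all of $\bbN^{2d}$, and $\theta^*\le\theta$ at points of size $n$.

We first estimate $\bbE_d\theta^*$. The factors in each term are independent. We have
$$
\bbE_d\min(x_j+1,M)=\frac{1-q^{jM}}{1-q^j}\ge\frac{1-\eta}{1-q^j},
$$
and likewise for $y_j$. The two indicators have means $q^t$ and $q^{\tb}$. Adding $\partial u$ in a window raises the size by $H$, and so multiplies the probability by $q^H$. Therefore, by Lemma~\ref{window},
$$
\bbE_d\,\psi(z|_\xi)=\sum_g\sum_{u\in\cC(g)}\bbP_d(z|_\xi=g+\partial u)
=q^H\,\bbE_d\,|\cC(z|_\xi)|\ge(1-\eta)q^HH\ell.
$$
As $t+\tb+H=j$, each site contributes at least
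$$
(1-\eta)^3H\ell\,c_j\,\frac{q^j}{(1-q^j)^2}.
$$

Now fix $j\ge\eta d$. There are at least $j/H-2$ choices for $t$. For each of them, there are at least $(d^*-t)/\ell-O(1)$ sites with letter $x$ and at least $(d^*-\tb)/\ell-O(1)$ sites with letter $y$. So, for large $n$, the number of sites with this $j$ is at least
$$
\frac{j(2d^*-j)}{H\ell}-O(d)\ \ge\ (1-5\eta)\frac{2c_j}{H\ell}.
$$
Here we have used $2d^*-j\ge(1-4\eta)(2d-j)$ and $c_j\ge\eta d^2/2$.

The terms of~\eqref{riemann} are at most $2d^2/\ep^2$ each. Since $L^3<I$, those with $j<\eta d$ add up to at most $2\eta\si^2$. Putting everything together, we have for large $n$
$$
\bbE_d\theta^*\ge(1-\eta)^3(1-5\eta)(1-3\eta)\si^2\ge(1-11\eta)\si^2.
$$

Finally, each term of $\theta^*$ is $O(d^2)$. A site is determined by its letter, by $i$, and by any two of $j,t,\tb$. So a given coordinate occurs in $O(d^2)$ terms, and changing it alters $\theta^*$ by $O(d^4)$. There are $2d$ coordinates, and $\si^2$ has order $d^5$. Thus~\eqref{mcd} gives
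$$
\bbP_d\big(\theta^*<(1-12\eta)\si^2\big)\le2e^{-cd}
$$
for some $c=c(\eta)>0$. An appeal to Lemma~\ref{transfer}(i) completes the proof.
\end{proof}

\section{Bounding antichains}\label{upper}

For $A\subseteq P_n$, let $\hat A$ be the set of partitions lying weakly below some element of $A$. The weights $W(j,b)$ were chosen so that the following inequality would hold.

\begin{lem}\label{lym}
For every antichain $A\subseteq P_n$,
$$
\sum_{\la\in A}\theta(\la)\le-\sum_{\la\in\hat A}s(\la).
$$
\end{lem}

\begin{proof}
For every pair $(j,b)$, we claim that
$$
|A\cap\Gamma(j,b)|\le\chi(b+\eb_j\in\hat A)-\chi(b+e_j\in\hat A).
$$
By Lemma~\ref{chain}, the left side is at most $1$ and the right side is nonnegative. If $\la\in A\cap\Gamma(j,b)$, then $b+\eb_j\prec\la\prec b+e_j$. The first of these partitions is in $\hat A$. The last is not, because $A$ is an antichain. This proves the claim.

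Multiply by $W(j,b)$ and sum over all $d$, $j$, and $b$. The left side becomes $\sum_{\la\in A}\theta(\la)$. On the right side, a partition $\la=(x,y)\in\hat A$ receives the coefficient
$$
\sum_{j=1}^dc_j\big((x_j+1)y_j-x_j(y_j+1)\big),
$$
which is $-s(\la)$ by~\eqref{s}.
\end{proof}

Define $F(\rho)=\Phi'(\Phi^{-1}(\rho))$ for $0<\rho<1$, and let $F(0)=F(1)=0$. This function is continuous, and its maximum is $1/\sqrt{2\pi}$.

\begin{thm}\label{iso}
Uniformly over all antichains $A\subseteq P_n$, we have
$$
|A|\le\frac{p(n)}{\si}\left(F\Big(\frac{|\hat A|}{p(n)}\Big)+o(1)\right).
$$
\end{thm}

\begin{proof}
Let $\rho=|\hat A|/p(n)$. If $\rho$ is $0$ or $1$ then $|A|\le1$, so we may suppose that $\rho=\Phi(\zeta)$ with $\zeta$ real. Let $\Phi_n$ be the distribution function of $s/\si$ on $P_n$. Then
$$
-\frac1{\si p(n)}\sum_{\la\in\hat A}s(\la)
\le\frac1{p(n)}\sum_{\la\in P_n}\max\Big(\zeta-\frac{s(\la)}\si,\,0\Big)-\zeta\rho
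=\int_{-\infty}^\zeta\Phi_n(w)\,dw-\zeta\Phi(\zeta).
$$
Proposition~\ref{clt}, Chebyshev's inequality, and dominated convergence show that $\int_{-\infty}^\infty|\Phi_n-\Phi|\to0$. Also, $\int_{-\infty}^\zeta\Phi=\zeta\Phi(\zeta)+\Phi'(\zeta)$. So the last expression in the display is $F(\rho)+o(1)$, uniformly in $\zeta$.

Let $N$ be the negligible set in Proposition~\ref{even}, which does not depend on $A$. By Lemma~\ref{lym},
$$
(1-12\eta)\si^2\,|A\setminus N|\le\si p(n)\big(F(\rho)+o(1)\big).
$$
Since $|N|=o(p(n)/\si)$, $F$ is bounded, and $\eta$ is arbitrarily small, we are done.
\end{proof}

We can now prove the results stated in the introduction.

\begin{proof}[Proof of Theorems~\ref{width} and~\ref{families}]
The lower bounds are in Theorem~\ref{lower}. Theorem~\ref{iso} gives
$$
a(n)\le(1+o(1))\frac{p(n)}{\si\sqrt{2\pi}},
$$
which proves Theorem~\ref{width}.

For the upper bound in Theorem~\ref{families}, we may again assume that $k/2\si\to\zeta\in[0,\infty]$. The case $\zeta=0$ follows from $a_k(n)\le ka(n)$, and the case $\zeta=\infty$ follows from $a_k(n)\le p(n)$. So let $0<\zeta<\infty$.

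Take a union of $k$ antichains. Let $B_1$ be its set of maximal elements, let $B_2$ be the set of maximal elements of what remains, and so on. Since the union contains no chain with $k+1$ elements, it is exhausted by $B_1,\ldots,B_k$. Put
$$
\alpha_i=|B_i|/p(n)\qquad\text{and}\qquad\rho_i=|\hat B_i|/p(n).
$$
We have $\hat B_{i+1}\subseteq\hat B_i\setminus B_i$. Hence the intervals $[\rho_i-\alpha_i,\rho_i]\subseteq[0,1]$ have disjoint interiors. Their lengths are $O(1/\si)$.

Let $h(\rho)=1-\Phi'(\zeta)/F(\rho)$ when $F(\rho)>\Phi'(\zeta)$, and let $h(\rho)=0$ otherwise. In both cases, Theorem~\ref{iso} gives
$$
\alpha_i\big(1-h(\rho_i)\big)\le\frac{\Phi'(\zeta)+o(1)}{\si}.
$$
Since $h$ is continuous and nonnegative on $[0,1]$, we also have
$$
\sum_i\alpha_ih(\rho_i)\le\int_0^1h(\rho)\,d\rho+o(1)=\int_{-\zeta}^\zeta\big(\Phi'(w)-\Phi'(\zeta)\big)\,dw+o(1).
$$
Sum the first inequality over $i\le k$ and add the second. The terms $\pm2\zeta\Phi'(\zeta)$ cancel, leaving $\sum_i\alpha_i\le2\Phi(\zeta)-1+o(1)$, as required.
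\end{proof}

\section{Consequences, comments, and questions}

\subsection{Unions of chains}

Define $\Lambda_1,\Lambda_2,\ldots$ by letting $\Lambda_1+\cdots+\Lambda_m$ be the largest size of a union of $m$ chains in $P_n$. Greene's theorem~\cite{gre} says that these numbers form a partition of $p(n)$, and that its conjugate has parts $a_k(n)-a_{k-1}(n)$, where $a_0(n)=0$. The papers~\cite{gk:lc} and~\cite{ear} concern the first few parts $\Lambda_m$, and $\Lambda_1$ has order $n^{3/2}$. A typical part is smaller, and we can give the limit shape of the whole partition.

\begin{cor}
If $m/a(n)\to\alpha\in(0,1)$, then
$$
\Lambda_m\sim2\si\sqrt{2\log(1/\alpha)}.
$$
\end{cor}

\begin{proof}
The differences $a_k(n)-a_{k-1}(n)$ are weakly decreasing in $k$. So the $k$th lies between the averages of the $\lfloor\delta\si\rfloor$ differences on either side of it. Suppose that $k/2\si\to\zeta\in(0,\infty)$. Applying Theorem~\ref{families} and letting $\delta\to0$, we find that
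$$
a_k(n)-a_{k-1}(n)\sim\Phi'(\zeta)\,p(n)/\si\sim e^{-\zeta^2/2}a(n).
$$
Since $\Lambda_m$ is the number of differences which are at least $m$, the result follows.
\end{proof}

\subsection{Related methods}

The form of Theorem~\ref{width} has a precedent. Alekseev and Engel showed that the width of a large power of a fixed poset is governed by the least variance of a function which rises by at least $1$ along every cover. Flows are the dual objects in that theory, and Lemma~\ref{lym} is an inequality of the same type. Engel's book~\cite{eng} has a full account. Those results do not apply directly to $P_n$. The product structure of a descent class sees only the changes of letter, and most of these raise $s$ by an amount of order $n$. The refinement in Section~\ref{chains} is what closes this gap.

\subsection{Open questions}

Our theorems are asymptotic and come with no rate of convergence. The proof of Theorem~\ref{lower} shows that one of the explicit antichains $A_m$ has asymptotically the largest possible size, but it finds $m$ by averaging.

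\begin{question}
Is $|A_0|\sim a(n)$? What is the order of $a(n)-\max_m|A_m|$?
\end{question}

By Dilworth's theorem, $P_n$ can be split into $a(n)$ chains. We have produced only a weighted family of overlapping chains.

\begin{question}
Is there a rule on the words~\eqref{v}, in the spirit of the bracketing rule of~\cite{gk:sv}, which partitions $P_n$ into $(1+o(1))a(n)$ chains?
\end{question}

Finally, $P_n$ is the closure order on the nilpotent orbits of $\mathfrak{gl}_n$. For the symplectic and orthogonal Lie algebras one restricts the multiplicities of the odd or the even parts. Conjugation no longer preserves these sets of partitions, and it would be interesting to find their widths.

\end{document}
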